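\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pj}{\mathsf{P}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[A short proof of the $T1$ theorem for doubling weights]{A short proof of the $T1$ theorem for Calder\'on-Zygmund operators with doubling weights, and optimal cancellation conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sawyer's two weight $T1$ theorem for fractional Calder\'on-Zygmund operators and doubling measures. Under his smoothness hypothesis on the kernel, we show that the norm of $T:L^2(\sigma)\to L^2(\omega)$ satisfies
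\[
\mathfrak N_T\lesssim \sqrt{A_2^\alpha}+\mathfrak T_T+\mathfrak T_{T^*},
\]
where $A_2^\alpha$ is the classical Muckenhoupt constant and $\mathfrak T_T,\mathfrak T_{T^*}$ are the cube testing constants. This contains both inequalities in his theorem. It also shows that comparability of the measures, testing on subsets of cubes, and the tails in the Muckenhoupt conditions can all be dropped. The proof consists of a telescoping sum and one square function estimate, with no random grids or corona decompositions. As an application, we extend Stein's cancellation conditions to all pairs of doubling measures with $A_2^\alpha<\infty$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Calder\'on-Zygmund operator is bounded on $L^2(\R^n)$ as soon as it and its adjoint are bounded on indicators of cubes. This is one form of the $T1$ theorem of David and Journ\'e \cite{DaJo}, from which Stein \cite[Chapter VII]{Ste} derived necessary and sufficient cancellation conditions on the kernel. For two arbitrary measures $\sigma$ and $\omega$, a $T1$ theorem was proved for the Hilbert transform in \cite{LaSaShUr}, \cite{Lac} and \cite{Hyt}, and very recently for the vector Riesz transform by Li, Shen, Volberg and Wick \cite{LiShVoWi}. These results depend on special features of the kernels.

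Sawyer \cite{Saw} considered general kernels, and assumed instead that both measures are doubling and that the kernel is smooth to an order determined by the doubling exponents. His main theorem \cite[Theorem 7]{Saw} bounds the operator norm by the one-tailed Muckenhoupt constants together with
\begin{enumerate}
\item the constants for testing $T$ and $T^*$ on indicators of arbitrary \emph{subsets} of cubes, or
\item when $\sigma$ and $\omega$ are \emph{comparable} in the sense of Coifman and Fefferman, the cube testing constants and a bilinear indicator/cube testing constant.
\end{enumerate}
A theorem with cube testing alone was stated for smooth kernels in the original version of Alexis, Sawyer and Uriarte-Tuero \cite{AlSaUr}. The corrected version removes comparability but retains testing on subsets for one of $T$, $T^*$. Both \cite{Saw} and \cite{AlSaUr} use the random grids and corona decompositions of Nazarov, Treil and Volberg \cite{NTV2}, followed by separate estimates for a long list of bilinear forms.

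The closest recent result is \cite[Theorem 3.1]{LiShVoWi}. For a class of scalar kernels and arbitrary measures, it derives the norm inequality from polynomial testing and the one-tailed conditions. Polynomial testing is easy for doubling measures (Lemma \ref{poly test} below), so where that theorem applies it offers another route to a cube testing result. Its proof uses random grids, a selection of generations in the dyadic tree, and a matrix Carleson embedding theorem.

Our aim is to prove Sawyer's theorem, in his full range of orders and smoothness, by a direct argument. The only outside results we need are the maximal theorem and the scalar Carleson embedding theorem. The argument gives more, since it uses only cube testing and the classical Muckenhoupt condition.

\subsection{Discussion of methodology}

Let $\Pj_k$ be the weighted orthogonal projection onto piecewise polynomials at the $k$th dyadic scale, and let $\triangle_k=\Pj_{k+1}-\Pj_k$. Telescoping the numbers $\langle T\Pj^\sigma_kf,\Pj^\omega_kg\rangle_\omega$ reduces the theorem to a bound for $\sum_k\|\triangle_k^\omega T\Pj_k^\sigma f\|_\omega^2$, the same sum with $\Pj^\sigma_{k+1}$, and their duals. To estimate the contribution of a cube $Q$ at scale $k$, we write
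\[
\Pj_k^\sigma f=\avg f_Q+\big(\Pj_k^\sigma f-\avg f_Q\big),
\]
where $\avg f_Q$ is the ordinary $\sigma$-average. The constant produces a scalar paraproduct. The remainder contributes at most the oscillation of $\Pj_k^\sigma f$ around $Q$. This oscillation involves only the measure $\sigma$, and it is square summable because a doubling measure has little mass near the boundary of a cube.

The point is that polynomials are needed only so that the Taylor remainder of the kernel beats the growth of $\sigma$. The paraproduct can still be formed with \emph{constants}, so no polynomial is ever extended beyond its own cube. Such extensions are the obstacle that leads in \cite{Saw} to the parallel corona, and through it to comparability and bilinear testing.

The ingredients have earlier sources. In the unweighted theory, the scheme is that of Coifman and Meyer \cite{CoMe} and Christ and Journ\'e \cite{ChJo}, and the telescoping sum is the nonstandard form of Beylkin, Coifman and Rokhlin \cite{BeCoRo}. The projections are the weighted Alpert projections of Rahm, Sawyer and Wick \cite{RaSaWi}. Absorbing tails by doubling and a high order Taylor expansion is the starting point of \cite{Saw}. Commuting a polynomial past the operator is used in \cite{AlSaUr} and \cite{LiShVoWi}, and the latter paper also combines ordinary averages with polynomial projections. Our contribution is to arrange these ideas so that the two weight problem reduces to the one measure estimate in Lemma \ref{one measure}.

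\section{Conditions on measures and kernels}

Cubes are half-open with sides parallel to the axes. A cube $Q$ has center $c_Q$ and side length $\ell(Q)$, and $\lambda Q$ is its concentric dilate. We write $\|x\|=\max_i|x_i|$ and $|E|_\mu=\mu(E)$. The norm and inner product of $L^2(\mu)$ are $\|\cdot\|_\mu$ and $\langle\cdot,\cdot\rangle_\mu$, and $\avg f_Q=|Q|_\sigma^{-1}\int_Qf\,d\sigma$. Throughout, $0\le\alpha<n$.

\subsection{Doubling and Muckenhoupt conditions}

Let $\sigma$ and $\omega$ be nonzero locally finite positive Borel measures on $\R^n$. They are \emph{doubling with exponents} $\theta_1,\theta_2$ if, for some constant $D$,
\begin{equation}\label{doubling}
|2^mQ|_\sigma\le D2^{m\theta_1}|Q|_\sigma,\qquad |2^mQ|_\omega\le D2^{m\theta_2}|Q|_\omega
\end{equation}
for all cubes $Q$ and all $m\in\mathbb N$. (The exponents in \cite{Saw} correspond to $D=1$.) Every cube then has positive measure. The proof of Lemma \ref{modulus} shows that its boundary has measure zero, so the half-open convention is harmless. The classical and one-tailed Muckenhoupt constants are
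\[
A_2^\alpha=\sup_Q\frac{|Q|_\sigma|Q|_\omega}{\ell(Q)^{2(n-\alpha)}},\qquad
\mathcal A_2^\alpha(\sigma,\omega)=\sup_Q\frac{|Q|_\omega}{\ell(Q)^{n-\alpha}}\int_{\R^n}\Big(\frac{\ell(Q)}{(\ell(Q)+|y-c_Q|)^2}\Big)^{n-\alpha}d\sigma(y).
\]

\subsection{Kernels and the norm inequality}

Let $\kappa_1,\kappa_2\in\mathbb N$. We consider real Borel kernels $K(x,y)$ that, off the diagonal, are $C^{\kappa_1}$ in $x$ and $C^{\kappa_2}$ in $y$, with\footnote{The corresponding display in \cite[Section 2]{Saw} has a misprinted extra $-1$ in the exponent. We use the standard exponent, as in the rest of that paper and in \cite{AlSaUr}. The H\"older continuity of the top derivatives assumed in \cite{Saw} is not needed. Vector kernels are treated one component at a time.}
\begin{equation}\label{kernel}
\begin{aligned}
|\nabla_x^jK(x,y)|&\le C_{CZ}|x-y|^{\alpha-n-j},&&0\le j\le\kappa_1,\\
|\nabla_y^jK(x,y)|&\le C_{CZ}|x-y|^{\alpha-n-j},&&0\le j\le\kappa_2.
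\end{aligned}
\end{equation}
If $K$ is also bounded, we define, for compactly supported $f\in L^2(\sigma)$ and $g\in L^2(\omega)$,
\[
Tf(x)=\int K(x,y)f(y)\,d\sigma(y),\qquad T^*g(y)=\int K(x,y)g(x)\,d\omega(x),
\]
and we let $\mathfrak N_T$ be the best constant in $\|Tf\|_\omega\le\mathfrak N_T\|f\|_\sigma$.

In \cite{Saw}, a singular integral is a family of truncated kernels. Each is bounded and has compact support in either variable when the other is fixed, and they satisfy \eqref{kernel} uniformly. Norms and testing constants are suprema over the family. It therefore suffices to treat one bounded kernel, with estimates independent of $\sup|K|$.

\subsection{Testing conditions}

The cube testing constants are
\[
\mathfrak T_T=\sup_Q\frac{\|\one_QT\one_Q\|_\omega}{\sqrt{|Q|_\sigma}},\qquad
\mathfrak T_{T^*}=\sup_Q\frac{\|\one_QT^*\one_Q\|_\sigma}{\sqrt{|Q|_\omega}}.
\]
To state Sawyer's theorem we also need
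\[
\mathfrak T^{IC}_T=\sup_{E\subset Q}\frac{\|\one_QT\one_E\|_\omega}{\sqrt{|Q|_\sigma}},\qquad
\mathcal{BICT}_T=\sup_{E,F\subset Q}\frac{|\langle T\one_E,\one_F\rangle_\omega|}{\sqrt{|Q|_\sigma|Q|_\omega}},
\]
and the dual constant $\mathfrak T^{IC}_{T^*}$.

\section{The main theorems}

From now on we assume \eqref{doubling}, \eqref{kernel} and
\begin{equation}\label{threshold}
\kappa_1>\theta_1+\alpha-n,\qquad \kappa_2>\theta_2+\alpha-n.
\end{equation}
Implied constants depend only on $n,\alpha,\kappa_1,\kappa_2,\theta_1,\theta_2,D$ and $C_{CZ}$.

\begin{theorem}\label{main}
If $K$ is bounded, then
\[
\mathfrak N_T\lesssim\sqrt{A_2^\alpha}+\mathfrak T_T+\mathfrak T_{T^*}.
\]
\end{theorem}

\begin{corollary}[{Sawyer \cite[Theorem 7]{Saw}}]\label{Sawyer}
Let $T$ be a singular integral, given by a family of truncations as above, and put $\mathcal A=\mathcal A_2^\alpha(\sigma,\omega)+\mathcal A_2^\alpha(\omega,\sigma)$. Then
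\[
\mathfrak N_T\lesssim\sqrt{\mathcal A}+\mathfrak T_T^{IC}+\mathfrak T_{T^*}^{IC}
\qquad\text{and}\qquad
\mathfrak N_T\lesssim\sqrt{\mathcal A}+\mathfrak T_T+\mathfrak T_{T^*}+\mathcal{BICT}_T .
\]
The second inequality holds whether or not the measures are comparable.
\end{corollary}

\begin{proof}
Restricting the integral in $\mathcal A_2^\alpha$ to $Q$ gives $A_2^\alpha\lesssim\mathcal A$. Taking $E=Q$ gives $\mathfrak T_T\le\mathfrak T_T^{IC}$ and its dual. Now apply Theorem \ref{main} to each truncation. Since $K(x,\cdot)$ has compact support, Fatou's lemma extends the bound from compactly supported $f$ to all of $L^2(\sigma)$.
\end{proof}

Theorem \ref{main} also contains the norm inequality of \cite[Theorem 10]{Saw}, without the comparability, $A_\infty^\alpha$, $C_q$ or unweighted boundedness hypotheses made there.

\subsection{Optimal cancellation conditions}

Now let $K$ be possibly unbounded. A bounded operator $T:L^2(\sigma)\to L^2(\omega)$ is \emph{associated} with $K$ if $Tf(x)=\int K(x,y)f(y)\,d\sigma(y)$ for $\omega$-a.e.\ $x\notin F$, whenever $f\in L^2(\sigma)$ vanishes outside a compact set $F$. By approximation, it is equivalent to require this only for smooth $f$. Let $\mathfrak A_K$ be the best constant in
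\begin{equation}\label{cancel}
\int_{\|x-x_0\|<N}\Big|\int_{t<\|x-y\|<N}K(x,y)\,d\sigma(y)\Big|^2d\omega(x)\le\mathfrak A_K\int_{\|y-x_0\|<N}d\sigma(y),
\end{equation}
taken over $0<t<N$ and $x_0\in\R^n$. Define $\mathfrak A_{K^*}$ in the same way, with $K^*(x,y)=K(y,x)$ and the measures interchanged.

\begin{theorem}\label{Stein}
Suppose $A_2^\alpha<\infty$. There is a bounded operator $T:L^2(\sigma)\to L^2(\omega)$ associated with $K$ if and only if $\mathfrak A_K+\mathfrak A_{K^*}<\infty$. In that case, with the infimum taken over all such operators,
\[
\inf\|T\|+\sqrt{A_2^\alpha}\approx\sqrt{\mathfrak A_K}+\sqrt{\mathfrak A_{K^*}}+\sqrt{A_2^\alpha}.
\]
\end{theorem}

A smooth kernel satisfies \eqref{kernel} for all $\kappa_1,\kappa_2$. So the characterization in \cite[Theorem 11]{Saw} extends to every pair of doubling measures with $A_2^\alpha<\infty$.

\section{Preliminaries}

Put $\kappa=\max\{\kappa_1,\kappa_2\}$. In what follows, \emph{polynomial} means polynomial of degree less than $\kappa$. We use two classical theorems.
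\begin{itemize}
\item \emph{The maximal theorem} \cite[Chapter I]{Ste}. For doubling $\sigma$, the operator $M_\sigma f(x)=\sup_{Q\ni x}\avg{|f|}_Q$ is bounded on $L^2(\sigma)$.
\item \emph{The Carleson embedding theorem} (see \cite{NTV1}). Let $a_Q\ge0$ be indexed by the dyadic subcubes of a fixed cube. If $\sum_{Q\subset R}a_Q\le B|R|_\sigma$ for every such subcube $R$, then $\sum_Qa_Q\avg f_Q^2\le4B\|f\|_\sigma^2$.
\end{itemize}

\subsection{A single scale}

For $r>0$ let
\[
S_rw(x)=r^{\alpha-n}\int_{\|x-y\|<r}|w(y)|\,d\sigma(y).
\]
Tile $\R^n$ by cubes $J$ of side $r$. By Cauchy-Schwarz,
\[
\int_J(S_rw)^2d\omega\le r^{2(\alpha-n)}|J|_\omega|3J|_\sigma\int_{3J}w^2d\sigma\lesssim A_2^\alpha\int_{3J}w^2d\sigma .
\]
Summing over $J$ gives
\begin{equation}\label{single}
\|S_rw\|_\omega\lesssim\sqrt{A_2^\alpha}\,\|w\|_\sigma .
\end{equation}

\subsection{Doubling measures and piecewise polynomials}

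For a polynomial $p$ and a cube $I$,
\begin{equation}\label{poly}
\ell(I)\sup_I|\nabla p|\lesssim\sup_I|p|\lesssim\avg{|p|}_I\le|I|_\sigma^{-1/2}\|p\one_I\|_\sigma .
\end{equation}
The first inequality is the equivalence of norms in finite dimensions, after rescaling. It implies that $|p|\ge\frac12\sup_I|p|$ on a subcube of side comparable to $\ell(I)$, and doubling then gives the second.

The next lemma says that piecewise polynomials are H\"older continuous in the mean. It rests on the well known thin boundary property of doubling measures (see for instance \cite[Lemma 6]{SaSh}), whose proof we include.

\begin{lemma}\label{modulus}
There is $\eta\in(0,1)$, depending only on $D$ and $\theta_1$, with the following property. Let $u=\sum_Ip_I\one_I$ be a finite sum, where the $p_I$ are polynomials and the $I$ are distinct cubes in a lattice of mesh $\ell$. For each $0<r\le\ell$ there is a Borel function $w\ge0$ such that
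\[
|u(x)-u(y)|\le w(y)\quad\text{whenever }\|x-y\|<r,\qquad\text{and}\qquad\|w\|_\sigma\lesssim(r/\ell)^\eta\|u\|_\sigma .
\]
\end{lemma}

\begin{proof}
Fix $I$. Refine the lattice to mesh $4^{-i}\ell$, and let $H_i$ be the union of the resulting cubes whose closures meet $\partial I$. Then $3I=H_0\supset H_1\supset\cdots$, and $H_i$ contains every $y$ with $\|y-z\|<4^{-i}\ell$ for some $z\in\partial I$.

If $J$ is one of the cubes forming $H_i$, then $\partial I$ misses the interior of $J$, so $\frac12J$ is disjoint from $H_{i+1}$. By doubling, $|\frac12J|_\sigma\ge c|J|_\sigma$, and hence $|H_{i+1}|_\sigma\le(1-c)|H_i|_\sigma$. Choose $\eta\in(0,1)$ with $1-c\le4^{-2\eta}$, and choose $i\ge0$ with $4^{-i-1}\ell<r\le4^{-i}\ell$. Then
\[
|H_i|_\sigma\le 4^{-2\eta i}|3I|_\sigma\lesssim(r/\ell)^{2\eta}|I|_\sigma .
\]

Let $\|x-y\|<r$. If both points lie in $I$, we use the gradient bound in \eqref{poly}. If exactly one does, the segment joining them meets $\partial I$, so $y\in H_i$. Thus in all cases
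\[
|(p_I\one_I)(x)-(p_I\one_I)(y)|\le w_I(y),\qquad w_I=\Big(C\frac r\ell\one_I+\one_{H_i}\Big)\sup_I|p_I| .
\]
By \eqref{poly}, $\|w_I\|_\sigma\lesssim(r/\ell)^\eta\|p_I\one_I\|_\sigma$. The $w_I$ are supported in the cubes $3I$, which have bounded overlap, so we may take $w=\sum_Iw_I$.
\end{proof}

The lemma remains true when $\eta$ is decreased. Using \eqref{threshold}, we fix
\begin{equation}\label{exponents}
\varepsilon=\kappa_1+n-\alpha-\theta_1>0\qquad\text{and}\qquad 0<\eta<\varepsilon .
\end{equation}

\section{Controlling polynomial testing by cube testing}

In this section and the next, $K$ is bounded and $\mathfrak K=\sqrt{A_2^\alpha}+\mathfrak T_T$.

\begin{lemma}\label{poly test}
If $I$ is a cube, $p$ is a polynomial and $u=p\one_I$, then $\|\one_{5I}Tu\|_\omega\lesssim\mathfrak K\|u\|_\sigma$.
\end{lemma}

\begin{proof}
Let $\ell=\ell(I)$ and
\[
\mathcal C_Iu(x)=\int_{0<\|x-y\|<\ell}\frac{|u(x)-u(y)|}{\|x-y\|^{n-\alpha}}\,d\sigma(y).
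\]
Let $w_i$ be given by Lemma \ref{modulus} with $r=2^{-i}\ell$. Splitting the integral into dyadic shells gives $\mathcal C_Iu\lesssim\sum_{i\ge0}S_{2^{-i}\ell}w_i$. So by \eqref{single},
\begin{equation}\label{commutator}
\|\mathcal C_Iu\|_\omega\lesssim\sqrt{A_2^\alpha}\sum_{i\ge0}2^{-i\eta}\|u\|_\sigma\lesssim\sqrt{A_2^\alpha}\,\|u\|_\sigma .
\end{equation}
Now write
\[
Tu(x)=u(x)\,T\one_I(x)+\int_IK(x,y)\big(u(y)-u(x)\big)\,d\sigma(y).
\]
For $x\in5I$ and $y\in I$ we have $\|x-y\|<3\ell$, and $u(x)=0$ if $\|x-y\|\ge\ell$. Hence
\[
|Tu|\lesssim|u\,T\one_I|+\mathcal C_Iu+S_{3\ell}u\qquad\text{on }5I.
\]
The first term has $L^2(\omega)$ norm at most $\mathfrak T_T\sqrt{|I|_\sigma}\sup_I|p|\lesssim\mathfrak T_T\|u\|_\sigma$, by \eqref{poly}. The other two are bounded by \eqref{commutator} and \eqref{single}.
\end{proof}

\section{Proof of the $T1$ theorem}

\subsection{Weighted Alpert projections}

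Fix a cube $Q_0$. For $k\ge0$, let $\D_k$ consist of its dyadic subcubes of side $2^{-k}\ell(Q_0)$, and let $\D=\bigcup_k\D_k$. Let $V_k$ be the space of functions that vanish outside $Q_0$ and agree with a polynomial on each cube of $\D_k$. For $\mu=\sigma,\omega$, let $\Pj_k^\mu$ be the orthogonal projection of $L^2(Q_0,\mu)$ onto $V_k$, and put
\[
\triangle_k^\mu=\Pj_{k+1}^\mu-\Pj_k^\mu,\qquad \triangle_Q^\mu=\one_Q\triangle_k^\mu\quad\text{for }Q\in\D_k .
\]
The spaces $V_k$ increase and contain the dyadic step functions, so $\Pj_k^\mu f\to f$ in $L^2(Q_0,\mu)$.

The operator $\triangle_Q^\mu$, $Q\in\D_k$, is the orthogonal projection onto those elements of $V_{k+1}$ that vanish outside $Q$ and are orthogonal to all polynomials. These ranges are mutually orthogonal as $Q$ runs over $\D$. Bessel's inequality, applied to $\one_R(F-p)$, therefore gives
\begin{equation}\label{Bessel}
\sum_{Q\in\D:\,Q\subset R}\|\triangle_Q^\omega F\|_\omega^2\le\osc_R(F)^2,\qquad\text{where }\osc_R(F)=\inf_{p}\|\one_R(F-p)\|_\omega ,
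\end{equation}
for $R\in\D$, the infimum being over polynomials.

\subsection{The local estimate}

Define
\[
\Phi(Q,h)=\sum_{m\ge1}2^{-m\varepsilon}\avg{|h|}_{2^mQ}.
\]

\begin{lemma}\label{local}
If $Q\in\D_k$ and $h\in V_{k+1}$, then $\osc_Q(Th)\lesssim\mathfrak K\sqrt{|Q|_\sigma}\,\Phi(Q,h)$.
\end{lemma}

\begin{proof}
The function $h\one_{2Q}$ is a sum of at most $4^n$ terms $p_I\one_I$, with $I\in\D_{k+1}$ and $I\subset2Q$. For each of them $Q\subset5I$ and $|I|_\sigma\approx|Q|_\sigma\approx|2Q|_\sigma$. By Lemma \ref{poly test} and \eqref{poly},
\[
\|\one_QT(h\one_{2Q})\|_\omega\lesssim\mathfrak K\sum_I\sqrt{|I|_\sigma}\,\avg{|h|}_I\lesssim\mathfrak K\sqrt{|Q|_\sigma}\,\avg{|h|}_{2Q}.
\]

Let $\ell=\ell(Q)$. For $y\notin2Q$, let $q_y$ be the Taylor polynomial of $K(\cdot,y)$ at $c_Q$ of degree $\kappa_1-1$. If $y\in2^mQ\setminus2^{m-1}Q$ with $m\ge2$, then $\|x-y\|\ge2^{m-3}\ell$ for all $x\in Q$, and \eqref{kernel} gives
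\[
|K(x,y)-q_y(x)|\lesssim\ell^{\kappa_1}(2^m\ell)^{\alpha-n-\kappa_1},\qquad x\in Q.
\]
So the polynomial $q=\int_{(2Q)^c}q_y\,h(y)\,d\sigma(y)$ satisfies, at every point of $Q$,
\[
|T(h\one_{(2Q)^c})-q|\lesssim\ell^{\alpha-n}\sum_{m\ge2}2^{-m(\kappa_1+n-\alpha)}|2^mQ|_\sigma\avg{|h|}_{2^mQ}\lesssim\ell^{\alpha-n}|Q|_\sigma\,\Phi(Q,h),
\]
by \eqref{doubling} and \eqref{exponents}. Take the $L^2(Q,\omega)$ norm and use $\ell^{\alpha-n}\sqrt{|Q|_\sigma|Q|_\omega}\le\sqrt{A_2^\alpha}$.
\end{proof}

\subsection{An estimate for one measure}

Consider the seminorms
\[
\Omega_k(v)=\Big(\sum_{Q\in\D_k}|Q|_\sigma\,\Phi\big(Q,v-\avg v_Q\big)^2\Big)^{1/2}.
\]

\begin{lemma}\label{one measure}
If $j,k\ge0$ and $v\in V_j$, then $\Omega_k(v)\lesssim2^{-\eta(k-j)}\|v\|_\sigma$.
\end{lemma}

\begin{proof}
We claim that for each $m\ge1$ there is a function $w_m$ with $\|w_m\|_\sigma\lesssim2^{\eta(m+j-k)}\|v\|_\sigma$ and
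\[
\big\langle|v-\avg v_Q|\big\rangle_{2^mQ}\le M_\sigma w_m(x)\qquad\text{for all }x\in Q\in\D_k .
\]
If $m>k-j$, take $w_m=2|v|$. If $m\le k-j$, take the function given by Lemma \ref{modulus} with $\ell=2^{-j}\ell(Q_0)$ and $r=2^{m-k}\ell(Q_0)$. Any two points of $2^mQ$ are at distance less than $r$, so $|v-\avg v_Q|\le w_m$ on $2^mQ$. This proves the claim.

The cubes of $\D_k$ are disjoint, so the maximal theorem and $\eta<\varepsilon$ give
\[
\Omega_k(v)\le\Big\|\sum_{m\ge1}2^{-m\varepsilon}M_\sigma w_m\Big\|_\sigma\lesssim\sum_{m\ge1}2^{-m(\varepsilon-\eta)}2^{-\eta(k-j)}\|v\|_\sigma\lesssim2^{-\eta(k-j)}\|v\|_\sigma .\qedhere
\]
\end{proof}

\subsection{The square function estimate}

\begin{proposition}\label{square}
For $f\in L^2(Q_0,\sigma)$ and $e\in\{0,1\}$,
\[
\sum_{k\ge0}\|\triangle_k^\omega T\Pj_{k+e}^\sigma f\|_\omega^2\lesssim\mathfrak K^2\|f\|_\sigma^2 .
\]
\end{proposition}

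\begin{proof}
Let $u_k=\Pj_{k+e}^\sigma f$ and $Q\in\D_k$. Since $\one_Q\in V_{k+e}$, we have $\avg{u_k}_Q=\avg f_Q$. Thus
\[
u_k=\avg f_Q\one_{Q_0}+h_Q,\qquad\text{with }h_Q=\one_{Q_0}\big(u_k-\avg{u_k}_Q\big)\in V_{k+1}.
\]
By \eqref{Bessel} and Lemma \ref{local},
\[
\|\triangle_Q^\omega Th_Q\|_\omega\le\osc_Q(Th_Q)\lesssim\mathfrak K\sqrt{|Q|_\sigma}\,\Phi\big(Q,u_k-\avg{u_k}_Q\big).
\]
Squaring and summing over $Q$ and $k$, we obtain
\begin{equation}\label{two terms}
\sum_{k\ge0}\|\triangle_k^\omega Tu_k\|_\omega^2\lesssim\sum_{Q\in\D}\avg f_Q^2\,\|\triangle_Q^\omega T\one_{Q_0}\|_\omega^2+\mathfrak K^2\sum_{k\ge0}\Omega_k(u_k)^2 .
\end{equation}

For the first sum, note that $\one_{Q_0}$ belongs to every $V_k$ and that $\Phi(R,\one_{Q_0})\lesssim1$. So \eqref{Bessel} and Lemma \ref{local} also give
\[
\sum_{Q\in\D:\,Q\subset R}\|\triangle_Q^\omega T\one_{Q_0}\|_\omega^2\le\osc_R(T\one_{Q_0})^2\lesssim\mathfrak K^2|R|_\sigma,\qquad R\in\D .
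\]
By the Carleson embedding theorem, the first sum in \eqref{two terms} is at most $C\mathfrak K^2\|f\|_\sigma^2$.

For the second sum, put $f_0=\Pj_0^\sigma f$ and $f_j=\triangle_{j-1}^\sigma f$ for $j\ge1$. Then $f_j\in V_j$, $u_k=\sum_{j\le k+e}f_j$ and $\sum_j\|f_j\|_\sigma^2=\|f\|_\sigma^2$. By Lemma \ref{one measure},
\[
\Omega_k(u_k)\lesssim\sum_{0\le j\le k+1}2^{-\eta(k-j)}\|f_j\|_\sigma .
\]
Young's inequality for sequences now gives $\sum_k\Omega_k(u_k)^2\lesssim\|f\|_\sigma^2$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\in L^2(\sigma)$ and $g\in L^2(\omega)$ have compact support, and choose $Q_0$ containing both supports. Since $K$ is bounded, $\langle T\Pj_k^\sigma f,\Pj_k^\omega g\rangle_\omega\to\langle Tf,g\rangle_\omega$. The $k$th increment of this sequence is
\[
\langle T\Pj_{k+1}^\sigma f,\triangle_k^\omega g\rangle_\omega+\langle T\triangle_k^\sigma f,\Pj_k^\omega g\rangle_\omega .
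\]
As the $\triangle_k^\mu$ are orthogonal projections, it follows that
\[
\langle Tf,g\rangle_\omega=\langle T\Pj_0^\sigma f,\Pj_0^\omega g\rangle_\omega
+\sum_{k\ge0}\langle\triangle_k^\omega T\Pj_{k+1}^\sigma f,\triangle_k^\omega g\rangle_\omega
+\sum_{k\ge0}\langle\triangle_k^\sigma f,\triangle_k^\sigma T^*\Pj_k^\omega g\rangle_\sigma .
\]
The first term is at most $C\mathfrak K\|f\|_\sigma\|g\|_\omega$ in modulus, by Lemma \ref{poly test}. So is the first series, by Cauchy-Schwarz, Proposition \ref{square} and $\sum_k\|\triangle_k^\omega g\|_\omega^2\le\|g\|_\omega^2$.

The hypotheses and the spaces $V_k$ are unchanged when $(K,\sigma,\kappa_1,\theta_1)$ and $(K^*,\omega,\kappa_2,\theta_2)$ are interchanged. Hence Proposition \ref{square} applies to $T^*$, and bounds the second series by $C(\sqrt{A_2^\alpha}+\mathfrak T_{T^*})\|f\|_\sigma\|g\|_\omega$. The constants do not depend on $Q_0$, so taking the supremum over $g$ finishes the proof.
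\end{proof}

\section{Proof of Theorem \ref{Stein} on optimal cancellation conditions}

As in \cite[Chapter VII]{Ste} and \cite{Saw}, we compare truncations of the operator with the inner integral in \eqref{cancel}, which we denote by $I_{t,N}(x)$.

\subsection{Sufficiency}

Fix a smooth function $\varphi$ with $\varphi(z)=0$ for $\|z\|\le\frac12$ and $\varphi(z)=1$ for $\|z\|\ge1$. The kernels $K_t(x,y)=\varphi(\frac{x-y}t)K(x,y)$ satisfy \eqref{kernel} uniformly in $t>0$, and $|K_t|\lesssim t^{\alpha-n}$. Let $T_t$ be the corresponding operators.

Let $Q$ be a cube of side $\ell$, and let $x\in Q$. If $t\ge\ell$, then $|T_t\one_Q(x)|\lesssim S_\ell\one_Q(x)$. If $t<\ell$, then since $Q\subset\{y:\|x-y\|<\ell\}\subset3Q$,
\[
T_t\one_Q(x)=I_{t,\ell}(x)+\int_{\|x-y\|\le t}K_t(x,y)\,d\sigma(y)-\int_{\|x-y\|<\ell,\ y\notin Q}K_t(x,y)\,d\sigma(y).
\]
The last two terms are dominated by $S_{2t}\one_{3Q}(x)$ and $\mathcal C_Q\one_Q(x)$ respectively. Apply \eqref{cancel} with $x_0=c_Q$ and $N=\ell$, together with \eqref{single}, \eqref{commutator} and doubling. This gives $\mathfrak T_{T_t}\lesssim\sqrt{\mathfrak A_K}+\sqrt{A_2^\alpha}$, and the dual bound follows by symmetry.

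By Theorem \ref{main}, the $T_t$ extend to operators of norm at most $C(\sqrt{\mathfrak A_K}+\sqrt{\mathfrak A_{K^*}}+\sqrt{A_2^\alpha})$. Along a sequence $t\to0$ they converge weakly to an operator $T$ with the same bound. If $f$ and $g$ vanish outside disjoint compact sets, then
\[
\langle T_tf,g\rangle_\omega=\iint K(x,y)f(y)g(x)\,d\sigma(y)\,d\omega(x)
\]
for all small $t$. So $T$ is associated with $K$.

\subsection{Necessity}

Let $T$ be bounded and associated with $K$. Fix $0<t<N$ and $x_0$, and put $B=\{x:\|x-x_0\|<N\}$ and $f=\one_{2B}$. Tile $\R^n$ by cubes $J$ of side $t$. For $\omega$-a.e.\ $x\in J\cap B$,
\[
Tf(x)-T(f\one_{3J})(x)=\int_{2B\setminus3J}K(x,y)\,d\sigma(y).
\]
The set $2B\setminus3J$ differs from the shell $\{y:t<\|x-y\|<N\}$ only at points $y\in2B$ with $t\le\|x-y\|<2t$ or $N\le\|x-y\|<3N$. Hence
\[
|I_{t,N}|\lesssim|Tf|+|T(f\one_{3J})|+S_{2t}f+S_{3N}f\qquad\omega\text{-a.e.\ on }J\cap B.
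\]
Square, integrate and sum over $J$. By \eqref{single}, the bounded overlap of the cubes $3J$, and doubling,
\[
\int_B|I_{t,N}|^2d\omega\lesssim\big(\|T\|^2+A_2^\alpha\big)|2B|_\sigma\lesssim\big(\|T\|^2+A_2^\alpha\big)|B|_\sigma .
\]
Thus $\mathfrak A_K\lesssim\|T\|^2+A_2^\alpha$. The adjoint of $T$ is associated with $K^*$, so $\mathfrak A_{K^*}$ obeys the same bound. This proves Theorem \ref{Stein}. \qed

\section{Concluding remarks}

The hypotheses of Theorem \ref{main} separate into two halves. Proposition \ref{square} uses $A_2^\alpha$, the doubling of $\sigma$, the smoothness of $K$ in $x$, and the testing condition for $T$. It holds for an arbitrary locally finite measure $\omega$. The remaining hypotheses are needed only to apply the same proposition to $T^*$. This is why no relation between the null sets of $\sigma$ and $\omega$, such as comparability, ever arises.

The smoothness threshold \eqref{threshold} enters only through the Taylor expansion in Lemma \ref{local}, and any positive $\varepsilon$ suffices. We do not know whether a fixed H\"older condition on the kernel is enough for all pairs of doubling measures. Finally, \cite{Saw} also contains a restricted weak type theorem for measures that need not be doubling, used there to remove $\mathcal{BICT}_T$. We neither use nor reprove it.

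\begin{thebibliography}{LaSaShUr}

\bibitem[AlSaUr]{AlSaUr} M. Alexis, E. T. Sawyer and I. Uriarte-Tuero, \emph{A weak to strong type $T1$ theorem for general smooth Calder\'on-Zygmund operators with doubling weights, II}, arXiv:2111.06277v5 (2024). Corrected version of the paper in J. Funct. Anal. \textbf{285} (2023), no. 11.

\bibitem[BeCoRo]{BeCoRo} G. Beylkin, R. Coifman and V. Rokhlin, \emph{Fast wavelet transforms and numerical algorithms I}, Comm. Pure Appl. Math. \textbf{44} (1991), 141--183.

\bibitem[ChJo]{ChJo} M. Christ and J.-L. Journ\'e, \emph{Polynomial growth estimates for multilinear singular integral operators}, Acta Math. \textbf{159} (1987), 51--80.

\bibitem[CoMe]{CoMe} R. Coifman and Y. Meyer, \emph{A simple proof of a theorem by G. David and J.-L. Journ\'e on singular integral operators}, in Probability Theory and Harmonic Analysis, Dekker, 1986, 61--65.

\bibitem[DaJo]{DaJo} G. David and J.-L. Journ\'e, \emph{A boundedness criterion for generalized Calder\'on-Zygmund operators}, Ann. of Math. \textbf{120} (1984), 371--397.

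\bibitem[Hyt]{Hyt} T. Hyt\"onen, \emph{The two-weight inequality for the Hilbert transform with general measures}, Proc. London Math. Soc. \textbf{117} (2018), 483--526.

\bibitem[Lac]{Lac} M. T. Lacey, \emph{Two-weight inequality for the Hilbert transform: a real variable characterization, II}, Duke Math. J. \textbf{163} (2014), 2821--2840.

\bibitem[LaSaShUr]{LaSaShUr} M. T. Lacey, E. T. Sawyer, C.-Y. Shen and I. Uriarte-Tuero, \emph{Two-weight inequality for the Hilbert transform: a real variable characterization, I}, Duke Math. J. \textbf{163} (2014), 2795--2820.

\bibitem[LiShVoWi]{LiShVoWi} J. Li, C.-Y. Shen, A. Volberg and B. D. Wick, \emph{Two-weight $T1$ theorem for the Riesz transform}, arXiv:2612.32079.

\bibitem[NTV1]{NTV1} F. Nazarov, S. Treil and A. Volberg, \emph{The Bellman functions and two-weight inequalities for Haar multipliers}, J. Amer. Math. Soc. \textbf{12} (1999), 909--928.

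\bibitem[NTV2]{NTV2} F. Nazarov, S. Treil and A. Volberg, \emph{Two weight estimate for the Hilbert transform and corona decomposition for non-doubling measures}, arXiv:1003.1596.

\bibitem[RaSaWi]{RaSaWi} R. Rahm, E. T. Sawyer and B. D. Wick, \emph{Weighted Alpert wavelets}, arXiv:1808.01223.

\bibitem[Saw]{Saw} E. T. Sawyer, \emph{A $T1$ theorem for general Calder\'on-Zygmund operators with comparable doubling weights, and optimal cancellation conditions}, J. Anal. Math. \textbf{146} (2022), 205--297; arXiv:1906.05602.

\bibitem[SaSh]{SaSh} E. T. Sawyer and Z. Shuang, \emph{Smooth Alpert frames for doubling measures}, arXiv:2612.15308.

\bibitem[Ste]{Ste} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\end{thebibliography}
\end{document}
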